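# The narrowest spontaneous phase crossover in one dimension, and undecorated Ising chains that realize it

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional Ising model with short-range interactions has no phase transition at finite temperature. Yin showed that decorated ladders can approach one arbitrarily closely, in zero field and at a fixed temperature $T_0$. We determine how fast this approach can be, and show that it needs neither decoration nor a ladder. Let $K$ be the total strength of the bonds crossing a cut. We prove that spin-reversal symmetry keeps the crossover width above $e^{-K/T_0}$, up to a prefactor polynomial in $K$ and in the interaction range $R$. We then construct chains with one spin per unit cell whose exponent comes arbitrarily close to this limit. With every coupling below any prescribed bound, their width is $e^{-cR^2}$ and their latent heat per spin stays finite. This rate is optimal up to the constant $c$, whereas earlier constructions with bounded couplings narrow only exponentially in the size of the unit cell. Finally, we show that three couplings are necessary and sufficient for such a crossover in a uniform chain of shortest range.

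## I. INTRODUCTION

The simplest Ising systems are chains of equivalent spins $\sigma_i=\pm1$ in zero field,

$$
H=-\sum_i\sum_{r=1}^{R}J_r\,\sigma_i\sigma_{i+r}. \tag{1}
$$

We call such a chain *uniform*. Ising found no phase transition for $R=1$ [1]. Ruelle [2] excluded one for any range, provided that the *cut strength*

$$
K=\sum_r r\,|J_r| \tag{2}
$$

is finite. This is the total strength of the bonds that join the two halves of the chain.

A transition that cannot occur can still be imitated. Many decorated chains show pseudo-transitions, in which the entropy rises steeply over a small temperature interval [3]. Yin [4] asked whether the width $2\delta T$ of this interval can be sent to zero at a fixed temperature $T_0$ and without a field. He named this a spontaneous marginal phase transition (SMPT) and realized it in two-leg ladders with decorated rungs. There $\delta T\propto e^{-2J/T_0}$, where $J$ is the coupling along the legs. If the couplings must stay bounded, one can add $M$ bridge spins to each leg bond. The width then falls exponentially in $M$, while the latent heat per spin falls as $1/M$.

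Later work extended the construction to chains in a field [5,6], and Ref. [6] identifies the decorated two-leg ladder as the minimal spontaneous model. Rojas related these crossovers to nearly reducible transfer matrices. He also analyzed decorated bilayer strips, whose crossover narrows exponentially in the strip width [7], in line with the theory of first-order transitions on cylinders [8]. For uniform chains, Zarubin, Kassan-Ogly and Proshkin [9] solved the case $R=3$, located its frustrated triple points, and found sharp specific-heat peaks near them. To our knowledge, neither an SMPT in a uniform chain nor a sharp limit on the width has been established.

This paper supplies both.

1. **A universal limit.** In zero field, the specific heat is at most a polynomial times $\cosh(K/T)$ (Theorem 1).
2. **A minimal uniform model.** The $J_1$-$J_2$-$J_3$ chain has an SMPT (Theorem 2), and no uniform chain of shorter range does.
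3. **Optimal narrowing.** Uniform chains reach the exponent $K/T_0$ to any accuracy. With bounded couplings they give $\delta T\le e^{-cR^2}$ at fixed latent heat per spin (Theorem 3, our main result).

Section II proves the limit and explains the strategy. Section III solves the minimal model. Section IV constructs the optimal chains, and Section V lists open questions. All results are analytic.

## II. THE METHOD

### A. Measuring a crossover

We set $k_B=1$ and $\beta=1/T$. For $N$ spins with partition function $Z_N$, let $\psi(\beta)=\lim N^{-1}\ln Z_N$. The energy and specific heat per spin are $e=-\psi'$ and $c_v=\beta^2\psi''$. The function $\psi$ is convex, and it is analytic by the Perron–Frobenius theorem.

A family of models has an SMPT at $T_0$ if $e$ rises by at least a fixed amount on intervals that contain $T_0$ and whose length $2\delta T$ tends to zero.

### B. A limit set by spin-reversal symmetry

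The following bound covers ladders and decorated lattices as well as uniform chains.

**Theorem 1.** *Consider an open row of $\mathcal N$ finite cells of Ising spins in zero field, with pair couplings inside cells and between adjacent cells. Suppose that $\sum|J_{ij}|$ is at most $K$ between any two adjacent cells and at most $\Omega-K$ inside any cell. Then*

$$
\operatorname{Var}H\le 4\mathcal N\,\Omega^2\cosh\beta K. \tag{3}
$$

*In particular, every uniform chain satisfies*

$$
c_v\le 4R\,(\beta K)^2\cosh\beta K. \tag{4}
$$

*Proof.* Write the configuration of cell $k$ as $s_kY_k$, where $s_k$ is its first spin. Then

$$
H=\sum_k\big[V_k(Y_k)+s_ks_{k+1}B_k(Y_k,Y_{k+1})\big],\qquad |B_k|\le K,\quad |V_k|\le\Omega-K .
$$

Given all the $Y_k$, the signs $s_ks_{k+1}$ are independent. The conditional variance of $H$ is therefore at most $\mathcal NK^2$. The conditional mean is $\sum_kF_k$, where $F_k=V_k-B_k\tanh\beta B_k$ and $|F_k|\le\Omega$.

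Summing over the signs leaves a Markov chain $(Y_k)$ with weight $\prod_k e^{-\beta V_k}\cosh\beta B_k$. Its transition probabilities have the form

$$
P_k(Y,Y')=\frac{\cosh[\beta B_k(Y,Y')]\,\pi_k(Y')}{\sum_{Y''}\cosh[\beta B_k(Y,Y'')]\,\pi_k(Y'')}\ \ge\ \frac{\pi_k(Y')}{\cosh\beta K},
$$

where the probability vector $\pi_k$ does not depend on $Y$. This is Doeblin's condition [10]. Each step multiplies the oscillation (maximum minus minimum) of a function by at most $\varrho=1-1/\cosh\beta K$.

For $l>k$, the mean of $F_l$ given $Y_1,\dots,Y_{k+1}$ thus has oscillation at most $2\Omega\varrho^{\,l-k-1}$. Hence $|\operatorname{Cov}(F_k,F_l)|\le\Omega^2\varrho^{\,l-k-1}$. Summing gives

$$
\operatorname{Var}H\le\mathcal N\,(K^2+\Omega^2+2\Omega^2\cosh\beta K),
$$

which implies Eq. (3).

For a uniform chain, take cells of $R$ consecutive spins. Then $K$ is given by Eq. (2), and $\Omega=R\sum_r|J_r|\le RK$. The bound on the second derivative of $N^{-1}\ln Z_N$ is uniform in $N$, so it passes to $\psi''$. ∎

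If $e$ rises by $\Delta e$ on $[T_1,T_1+2\delta T]$, Eq. (4) gives

$$
2\delta T\ \ge\ \frac{\Delta e}{4R\,(K/T_1)^2\cosh(K/T_1)}. \tag{5}
$$

Symmetry enters through $\cosh\beta B_k\ge1$. In a field, the same argument gives $e^{2\beta K}$ in place of $\cosh\beta K$, and the chain of Ref. [6] does have that doubled exponent. The minimal ladder of Ref. [4] has $K=2|J|$, so it attains the zero-field exponent. It does so by making one coupling much larger than $T_0$.

### C. No SMPT with first and second neighbors

Reference [4] notes that the two relevant weights of the $J_1$-$J_2$ chain never cross. The following quantitative version excludes any SMPT for $R\le2$.

**Proposition.** *For all $J_1$, $J_2$ and $T$, the $J_1$-$J_2$ chain has $c_v<7$.*

*Proof.* In the variables $\sigma_i\sigma_{i+1}$, and up to a factor that adds a linear term to $\psi$, the transfer matrix is

$$
\mathsf M=\begin{pmatrix}1&b\\ b&a\end{pmatrix},\qquad a=e^{-2\beta|J_1|},\quad b=e^{-\beta(|J_1|+2J_2)}. \tag{6}
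$$

Its larger eigenvalue is at least 1. Second-order perturbation theory gives $c_v\le\|\beta^2\mathsf M''\|+2\|\beta\mathsf M'\|^2/\gamma$, where $\gamma$ is the difference of the eigenvalues.

Suppose $b\le1$. We use $z\ln^2z<0.55$ and $z|\ln z|\le1-z$ on $[0,1]$. Then $\|\beta^2\mathsf M''\|<1.1$, $\|\beta\mathsf M'\|\le1-a+b|\ln b|$, and $\gamma\ge\max(1-a,2b)$. It follows that $c_v<1.1+2(2+0.55)<7$.

If $b>1$, divide $\mathsf M$ by $b$. Its derivatives become diagonal and $\gamma\ge2$, so the same estimate gives $c_v<1$. ∎

### D. Frustration in place of decoration

An SMPT arises from two phases of nearly equal energy and different entropy, separated by an expensive interface. A decorated ladder assigns the entropy to one set of spins and the interface energy to another. In a uniform chain all spins have the same couplings, so the configuration itself must decide which spins are free.

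We let domain walls carry the entropy. Frustration makes well-separated walls free of cost and closely spaced walls expensive. We also need a rigid phase that has the same energy but cannot be joined cheaply to this gas of walls. Section III obtains one with a third-neighbor coupling. Section IV obtains one for long range and makes the interface cost almost the full cut strength.

## III. A MINIMAL MODEL

Take $R=3$ and

$$
J_1=J-\Delta,\qquad J_2=J,\qquad J_3=-J,\qquad J,\Delta>0. \tag{7}
$$

For $\Delta=0$ this is one of the triple points of Ref. [9]. We keep $\Delta$ fixed and increase $J$.

### A. The transfer matrix and SMPT

Let $\nu_i=(1-\sigma_i\sigma_{i+1})/2$ mark the domain walls. Measured from the all-up state,

$$
H=\sum_i\big[-2\Delta\,\nu_i+4J(\nu_i\nu_{i+1}+\nu_i\nu_{i+2}-2\nu_i\nu_{i+1}\nu_{i+2})\big]. \tag{8}
$$

The term in $J$ charges $4J$ for each isolated zero in the sequence $(\nu_i)$. It also charges $4J$ for each maximal run of two or more ones, *whatever its length*. It vanishes in two phases. One is the antiferromagnet $\nu_i\equiv1$. The other is a gas of walls at mutual distances of at least three.

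Put $y=e^{2\beta\Delta}$ and $v=e^{-4\beta J}$. Runs of ones and runs of zeros alternate, with generating functions

$$
G_1=\frac y\lambda+\frac{v\,y^2}{\lambda(\lambda-y)},\qquad G_0=\frac v\lambda+\frac1{\lambda(\lambda-1)}. \tag{9}
$$

Both decrease for $\lambda>y$. The leading eigenvalue $\lambda=e^\psi$ is the unique solution of $G_0G_1=1$ in that range:

$$
(\lambda-y)\big[\lambda^3-\lambda^2-y-vy(\lambda-1)\big]=vy^2\big[1+v(\lambda-1)\big]. \tag{10}
$$

After rescaling $\lambda$, this agrees with the quartic of Ref. [9].

At $v=0$, the two factors on the left describe the two phases. Their roots cross when $y^2=y+1$, that is, at the golden ratio $y=\varphi=(1+\sqrt5)/2$. Thus

$$
T_0=\frac{2\Delta}{\ln\varphi}, \tag{11}
$$

independently of $J$.

### B. Thermodynamic properties and the order parameter

Define $\rho=1/(\varphi+3)$ and $\Delta s=(1-\rho)\ln\varphi\approx0.377$.

**Theorem 2.** *Let $T=T_0+X\,\delta T$, where*

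$$
\delta T=\frac{2\sqrt\rho}{\Delta s}\,T_0\,e^{-2J/T_0}\approx2.47\,T_0\,e^{-2J/T_0}. \tag{12}
$$

*As $J\to\infty$, uniformly for bounded $X$, the entropy per spin $s$, the specific heat and the nearest-neighbor correlation satisfy*

$$
s\to\frac{\Delta s}2\Big(1+\frac X{\sqrt{1+X^2}}\Big),\qquad
\frac{\delta T}{T_0}\,c_v\to\frac{\Delta s}{2(1+X^2)^{3/2}},\qquad
\langle\sigma_i\sigma_{i+1}\rangle\to-\rho+\frac{(1-\rho)X}{\sqrt{1+X^2}}. \tag{13}
$$

*Proof.* Put $\omega=e^{-2J/T_0}$, $y=\varphi e^{\omega t}$, $\lambda=\varphi e^{\omega\xi}$ and $v=\omega^2\hat v$. After division by $\omega^2$, Eq. (10) is analytic in $(\xi,t,\hat v,\omega)$. Since $3\varphi^2-2\varphi=\varphi+3$, at $\omega=0$ it reads $(\xi-t)(\xi-\rho t)=\rho\hat v$. The larger root is

$$
\xi=\tfrac12(1+\rho)t+\sqrt{\tfrac14(1-\rho)^2t^2+\rho\hat v}. \tag{14}
$$

This root is simple and exceeds $t$. By the implicit function theorem, it continues analytically to small $\omega$ and gives the solution with $\lambda>y$.

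As the temperature varies, $t=2\Delta(\beta-1/T_0)/\omega$ and $\hat v=e^{-2J\omega t/\Delta}$. Because $J\omega\to0$, $\hat v$ tends to 1 and its $t$-derivatives tend to zero. Also $X\to-(1-\rho)t/(2\sqrt\rho)$. Equation (13) now follows from Eq. (14) and

$$
\langle\nu_i\rangle=\partial_t\xi,\qquad e=-2\Delta\,\partial_t\xi+O(J\omega),\qquad s=\ln\lambda+\beta e,\qquad c_v=T\frac{ds}{dT}.\qquad\blacksquare
$$

The correlation $\langle\sigma_i\sigma_{i+1}\rangle$ is the order parameter. It switches from $-1$ to $1-2\rho$. Once it is rescaled to $[-1,1]$, its inverse slope at $T_0$ is $\delta T$, which is the convention of Ref. [4].

The chain has the same factor $e^{-2J/T_0}$ as the minimal ladder, with one spin per cell instead of three. Its entropy jump per spin is $0.377$, compared with $(\ln2)/3\approx0.231$. By the Proposition, its range is the shortest possible. The symmetry obstruction for single chains in Ref. [4] concerns $2\times2$ transfer matrices and does not extend to this case.

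## IV. THE OPTIMAL ASYMPTOTICITY

The minimal chain still needs $J\gg T_0$, and its exponent is only a third of $K/T_0\simeq6J/T_0$. We now remove both limitations. In this section $T_0=1$.

### A. The model and the result

Fix an integer $m\ge2$, and put

$$
p=2m+1,\qquad Q=\frac{\ln2}{p},\qquad \alpha=1-\frac1p .
$$

For $M\in[-1,1]^p$, with indices taken modulo $p$, define

$$
\|M\|^2=\frac1p\sum_aM_a^2,\qquad w(M)=\frac14\sum_a(1-M_aM_{a+1}),\qquad g(M)=4m\,w(M)-\sum_a(1-M_aM_{a+m}). \tag{15}
$$

The function $g$ is the energy of Redner's frustrated chain [11], placed on a ring of $p$ sites.

Take integers $n$ and $q\ge2$, and put $W=pn$ and $L=qW$. *Window* $x$ consists of the sites $x+1,\dots,x+W$. It contains $n$ sites from each residue class $a$ modulo $p$, and $M_a(x)$ denotes the mean of their spins. The model is

$$
H=\sum_x\Big[\Gamma\Lambda\,g(M(x))+Q\,w(M(x))+\frac\Gamma L\sum_{y=1}^L\|M(x)-M(x+y)\|^2\Big], \tag{16}
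$$

with positive parameters $\Gamma$ and $\Lambda$. Each term is a constant plus a quadratic form in the spins. A shift by one site permutes the components of $M$ cyclically, which leaves the functions (15) unchanged. Up to a constant, Eq. (16) is therefore a uniform chain of the form (1), with $R<L+W$.

The first term selects two phases, and the second sets their latent heat. The third makes interfaces expensive. It penalizes only *changes* of $M$, so it does not freeze the spins that carry the entropy.

**Theorem 3.** *Fix $p$ and $0<\varepsilon<1/4$. There are constants $\Lambda,q,\Gamma_0,C$, depending only on $p$ and $\varepsilon$, with the following property. Whenever $\Gamma_0\le\Gamma\le n^{3/2}$, there is a factor $u$ with $|u-1|\le\varepsilon/10$ such that the chain $uH$ satisfies:*

*(a) $|J_r|\le C\Gamma/n$, $\ \sum_r|J_r|\le C\Gamma$, and $|K/(\Gamma L)-1|\le\varepsilon/2$.*

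*(b) Its energy per spin, measured from the all-up state, rises from $\varepsilon uQ$ to $(1-\varepsilon)uQ$ on a temperature interval that contains $T_0$ and has length*

$$
2\delta T\le T_0\exp\!\Big[-\Big(1-\frac1p-\varepsilon\Big)\frac K{T_0}\Big]. \tag{17}
$$

*The energy stays below $(1+\varepsilon)uQ$ up to $T=3T_0/2$.*

Combined with Eq. (5), this has three consequences.

- **The exponent is sharp.** Every SMPT in uniform chains with $\ln R=o(K)$ has $\limsup\,(T_0/K)\ln(1/\delta T)\le1$. The chains (16) have $R=O(K)$. Taking $p$ large and $\varepsilon$ small shows that the constant 1 cannot be lowered.
- **Bounded couplings give a Gaussian law.** Given any $J>0$, however small, take $\Gamma=Jn/C$ and let $n\to\infty$. Then $|J_r|\le J$ and $\delta T\le T_0e^{-cJR^2/T_0}$, with $c=c(p,\varepsilon)>0$. The power $R^2$ is optimal because $K\le JR(R+1)/2$. For $p=5$, the latent heat stays close to $T_0(\ln2)/5$ per spin.
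- **Bounded energy per spin gives an exponential law.** Take $\Gamma=\Gamma_0$. Then $\sum_r|J_r|$ stays bounded, so no local energy scale diverges, and $\delta T\le T_0e^{-cR}$. The power is again optimal because $K\le R\sum_r|J_r|$.

The proof adapts two established ideas: coarse-graining for long-range interactions [12,13], and the two-phase description of rounding in finite systems [14]. No results from those works are assumed.

The constants are chosen in the following order: $\Lambda$; a large $q$; a small tolerance $\eta\le\min(1/q,\varepsilon/100)$; and finally a large $\Gamma_0$. The last choice also forces $n$ to be large. The letter $C$ denotes constants that depend only on $p$ and $\Lambda$.

### B. The two phases and the couplings

Let $\mathcal A$ consist of the two points $\pm(1,\dots,1)$. Let $\mathcal B$ consist of all cyclic shifts of

$$
\pm(\underbrace{1,\dots,1}_{m},\,t,\,\underbrace{-1,\dots,-1}_{m}),\qquad -1\le t\le1 .
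$$

We call the class that carries $t$ *free*.

**Lemma 1.** *The function $g$ is nonnegative, and its zero set is $\mathcal A\cup\mathcal B$. We have $w=0$ on $\mathcal A$ and $w=1$ on $\mathcal B$. The distance between $\mathcal A$ and $\mathcal B$ is at least $\sqrt{2\alpha}$.*

*Proof.* Since $g$ contains no squares, $g(M)$ is the average of $g(s)$ over independent signs $s_a$ with means $M_a$. Let $k_a$ count the sign changes of $s$ from $a$ to $a+m$. Then

$$
g(s)=2\sum_a\big[k_a-(k_a\bmod2)\big]\ge0,
$$

with equality exactly when no domain of $s$ is shorter than $m$. As $p<4m$, such an $s$ is constant or has two domains of lengths $m$ and $m+1$. In particular, $\sum_as_a\in\{\pm1,\pm p\}$.

Now $g(M)=0$ exactly when every $s$ of positive probability has this form. Two components of $M$ inside $(-1,1)$ would produce three values of $\sum_a s_a$ spaced by 2, which is impossible for $p\ge5$. One such component must produce the values $\pm1$, so it lies between two domains of length $m$. This identifies the zero set.

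The values of $w$ follow by substitution. Each point of $\mathcal B$ has $m$ components equal to $+1$ and $m$ equal to $-1$. Its squared distance from $\mathcal A$ is therefore at least $4m/p=2\alpha$. ∎

By compactness, we can now fix $\Lambda$ so that $\Lambda g\ge2$ at all points farther than $\varepsilon/100$ from $\mathcal A\cup\mathcal B$.

*Proof of part (a).* Expand the squares in Eq. (16). Two kinds of terms appear.

- Terms within a single window have total absolute coefficient at most $C\Gamma$ per site. They act over distances less than $W$.
- The cross term with offset $y$ has total absolute coefficient $2\Gamma/L$ per site. It acts over distances less than $y+W$.

Hence $\sum_r|J_r|\le C\Gamma$ and $K\le\Gamma L+C\Gamma W$.

A given pair of spins lies in at most $W$ common windows, each contributing at most $C\Gamma/n^2$. It occurs in at most $W^2$ cross terms, each contributing $2\Gamma/(Lpn^2)$. Hence $|J_r|\le C\Gamma/n$.

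If $p$ divides $r$ and $W\le r\le L-W$, all $W^2$ cross terms occur and nothing else contributes. Then $J_r=2\Gamma p/L$. Summing $rJ_r$ over these distances gives the lower bound in

$$
(1-2/q)\,\Gamma L\le K\le(1+C/q)\,\Gamma L. \tag{18}
$$

For large $q$, part (a) follows for any $u$ with $|u-1|\le\varepsilon/10$. ∎

### C. The energy of an interface

For an interval $I$, let $H_I$ be the sum of the terms of Eq. (16) whose windows lie inside $I$. All terms are nonnegative, so $H_I$ is at least the sum of the energies of any disjoint subintervals. It is invariant under translation, reflection and spin reversal. A *block* is an interval of $L$ sites.

**Lemma 2.** *There is $\theta>0$, independent of $\Gamma$ and of large $n$, with the following property. If a block has $H_I\le\theta\Gamma L$, then all its windows have $M(x)$ within $\eta$ of one common point of $\mathcal A\cup\mathcal B$.*

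*Proof.* Moving a window by one site changes $M$ by at most $2/n$. Put $j=\lfloor\eta n/32\rfloor$, so that $j\ge\eta L/(64pq)$ for large $n$. Every window of the block has $j$ neighbors in the block whose $M$ is within $\eta/16$ of its own.

If two windows differ by more than $\eta/2$, then $j^2$ pairs differ by more than $\eta/4$. In that case $H_I\ge\Gamma j^2\eta^2/(16L)$.

If one window is farther than $\eta/2$ from $\mathcal A\cup\mathcal B$, then $j$ windows are farther than $\eta/4$. In that case $H_I\ge j\Gamma\Lambda g_*$, where $g_*>0$ is the minimum of $g$ over points at distance at least $\eta/4$.

Both bounds exceed $\theta\Gamma L$ for a suitable $\theta(p,\Lambda,q,\eta)$. When neither case occurs, the triangle inequality gives the claim. ∎

We call a block *A-quiet* or *B-quiet* if $H_I\le\theta\Gamma L$, according to whether the common point lies in $\mathcal A$ or $\mathcal B$. All other blocks are *loud*.

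**Lemma 3.** *If an interval $I$ contains an A-quiet block and a B-quiet block, then*

$$
H_I\ge U:=(\alpha-\varepsilon/20)\,\Gamma L .
$$

*Proof.* We have $H_I\ge(\Gamma/L)\sum_{y=1}^LS_y$, where

$$
S_y=\Lambda\sum_xg(M(x))+\sum_x\|M(x)-M(x+y)\|^2
$$

and all windows lie in $I$. For $y\le L-W$, split the windows into $y$ arithmetic progressions of step $y$. Each block contains $L-W+1$ consecutive windows, so every progression visits both blocks.

Put $d=\sqrt{2\alpha}-\varepsilon/50$. If a progression has a member farther than $\varepsilon/100$ from $\mathcal A\cup\mathcal B$, that member contributes at least $2\ge d^2$ to $S_y$. Otherwise, two successive members lie near different sets, and their pair contributes at least $d^2$.

Thus $S_y\ge yd^2$, and

$$
H_I\ge\tfrac12d^2(1-1/q)^2\,\Gamma L .
$$

Since $d^2/2\ge\alpha-0.03\varepsilon$, this is at least $U$ when $q\ge100/\varepsilon$. ∎

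### D. The free energy of an open end

To turn Lemma 3 into a probability estimate, we will cut the chain. We must first show that the open ends created by a cut gain much less free energy than an interface costs.

From now on, $Z_N=\sum e^{-\beta H_{[1,N]}}$ and $1/4\le\beta\le2$. The all-up state has zero energy, so $Z_N\ge1$ and $0\le\psi\le\ln2$.

**Lemma 4.** *For all $N$,*

$$
e^{N\psi}\le Z_N\le D\,e^{N\psi},\qquad D=e^{C\Gamma L/q}. \tag{19}
$$

*Proof.* The lower bound follows from $Z_{N+N'}\le Z_NZ_{N'}$. The terms crossing a cut have a bounded sum, so the reverse inequality holds up to a constant factor. Hence $D_0=\sup_NZ_Ne^{-N\psi}$ is finite.

Choose $N$ with $Z_Ne^{-N\psi}\ge D_0/2$. If $N<2L$, then $D_0\le2\cdot4^L$ and we are done. Assume $N\ge2L$.

*Step 1: the ends are quiet.* Configurations whose first block is loud have total weight at most

$$
2^Le^{-\beta\theta\Gamma L}Z_{N-L}\le2^{L+1}e^{-\beta\theta\Gamma L}Z_N\le Z_N/4,
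$$

once $\Gamma_0$ is large. The same holds for the last block. We can therefore fix the spins of two quiet end blocks so that the set $\mathcal S$ of compatible configurations has weight

$$
Z^*\ge4^{-L}Z_N/2 .
$$

*Step 2: a quiet end joins its mirror image cheaply.* Let the last block be near the point $z$. We insert a buffer whose length lies in $[qL,qL+p)$.

If $z\in\mathcal A$, fill the buffer with the sign of $z$ and follow it by the mirror image.

If $z\in\mathcal B$, with free component $t$, follow the buffer by the spin-reversed mirror image. Choose the buffer length so that the mirror maps the free class to itself. The image then starts near the point obtained from $z$ by replacing $t$ with $-t$. In the buffer, give the other classes their values in $z$. Choose the free spins so that their partial sums stay within 1 of those of the linear interpolation from $t$ to $-t$. This is achieved by giving each spin the sign of the accumulated deficit.

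The joint adds three kinds of terms.

- Windows inside the buffer have $g=0$ and $w\le1$. They contribute at most $(q+1)LQ$.
- At most $2W$ windows straddle an end of the buffer. All terms involving them contribute at most $C\Gamma W$.
- There are at most $(q+2)L^2$ other new pairs of windows. Each such window lies in the buffer or in an adjacent end block. The two members of a pair differ by at most $C(\eta+1/n+1/q)\le C/q$. These pairs contribute at most $C\Gamma L/q$.

For $\Gamma\ge q^2$, the total added energy is at most $E=C\Gamma L/q$.

*Step 3: concatenation.* Place $k$ independently chosen members of $\mathcal S$ in a row, alternately mirrored and spin-reversed where required, with these buffers between them. The buffers depend only on the fixed end blocks. We obtain distinct configurations of a chain of length at most $k[N+(q+1)L]$, with total weight at least $(Z^*e^{-\beta E})^k$. Letting $k\to\infty$ gives

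$$
e^{[N+(q+1)L]\psi}\ge Z^*e^{-\beta E}\ge\tfrac14\,4^{-L}D_0\,e^{N\psi-\beta E}.
$$

Hence $D_0\le4\cdot2^{(q+3)L}e^{\beta E}$. This proves Eq. (19) for $\Gamma\ge q^2$. ∎

### E. The free energy and the crossover width

Put $h=\varepsilon/10$ and $\kappa=h^2$.

**Lemma 5.** *The constants can be chosen so that the following hold for $1/4\le\beta\le2$.*

*(i) Every block that is not A-quiet has $H_I\ge(1-\kappa)QL$.*

*(ii) The configurations of a block that are not B-quiet have total weight at most $e^{\kappa QL}$.*

*(iii) The function $\psi$ satisfies*

$$
\big|\psi(\beta)-Q\max(0,1-\beta)\big|\le\kappa Q. \tag{20}
$$

*Proof.* Here $o(1)$ denotes a quantity that is as small as desired once $q$, $1/\eta$ and then $\Gamma_0$ are large.

A B-quiet block has $L-W+1$ windows with $w\ge1-o(1)$. A loud block has energy above $\theta\Gamma L\ge QL$. This proves (i).

A window has at most $(n+1)^p$ possible values of $M$. Each value is realized by at most $\exp[n\sum_aS(M_a)]$ configurations, where $S(M_a)$ is the entropy of one spin of mean $M_a$. The sum $\sum_aS(M_a)$ is zero on $\mathcal A$ and at most $\ln2$ on $\mathcal B$.

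A block is a union of $q$ disjoint windows. By continuity of $S$, it has at most $e^{o(1)L}$ A-quiet configurations and at most $e^{(Q+o(1))L}$ B-quiet ones. Its loud configurations weigh at most $2^Le^{-\theta\Gamma L/4}\le1$. This proves (ii). It also gives the upper bound in (iii), because $\psi\le L^{-1}\ln Z_L$ and

$$
Z_L\le1+e^{o(1)L}+e^{[Q(1-\beta)+o(1)]L}.
$$

For the lower bound, freeze $2m$ classes as in a point of $\mathcal B$. Divide the spins of the free class into consecutive groups of even size $b$, each with sum zero. Every window then has $g=0$, $w=1$ and $|t|\le b/n$. The energy per spin is at most $Q+4\Gamma b^2/n^2$. Since $\Gamma\le n^{3/2}$,

$$
\psi\ge\frac1{pb}\ln\binom b{b/2}-\beta Q-\frac{8b^2}{\sqrt n}.
$$

Choose $b$ large and then $n$ large. Together with $\psi\ge0$, this proves (iii). ∎

Equation (20) shows that $\psi$ is close to a function with a corner. It remains to show that the corner is rounded only on an exponentially small scale.

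*Proof of Theorem 3(b).* Convexity, Eq. (20) and $\psi\ge0$ give

$$
e(1-h)\ge(1-2h)Q,\qquad e(1+h)\le hQ,\qquad e(1/2)\le(1+8\kappa)Q,
$$

where $e$ is written as a function of $\beta$. So there are $\beta_1<\beta_2$ in $[1-h,1+h]$ with

$$
e(\beta_1)=(1-\varepsilon)Q,\qquad e(\beta_2)=\varepsilon Q .
$$

Let $u=(\beta_1+\beta_2)/2$ and $\tau=(\beta_2-\beta_1)/2$. Let $N$ be the smallest multiple of $L$ above $\exp[(\alpha-\varepsilon/4)\Gamma L]$. We study the open chain of $N$ spins at $\beta=u$, divided into consecutive blocks.

*Step 1: interfaces are unlikely.* Put $k=\lceil1/\theta\rceil$. Let $\mathcal E$ be the event that some interval of $k+1$ consecutive blocks has $H_I\ge U$. Cutting at both ends of that interval and applying Eq. (19) gives

$$
P(\mathcal E)\le N\,2^{(k+1)L}D^2e^{-uU}
\le2\exp\!\Big[-\frac\varepsilon{10}\Gamma L+\frac{2C}q\Gamma L+(k+1)L\ln2\Big].
$$

Choose $q$ so that $2C/q\le\varepsilon/20$. Then $P(\mathcal E)\le1/4$ for large $\Gamma_0$.

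Any $k$ consecutive loud blocks have energy above $\Gamma L\ge U$. Outside $\mathcal E$, two successive quiet blocks therefore lie within $k+1$ consecutive blocks. By Lemma 3, all quiet blocks then have the same type.

*Step 2: the energy takes only low or high values.* If no block is A-quiet, Lemma 5(i) gives $H\ge(1-\kappa)QN$.

Next consider configurations with no B-quiet block and with $H\ge\varepsilon QN/2$. Apply Lemma 5(ii) at $\beta=u/2$ to each block. The total weight of these configurations is at most

$$
e^{-u\varepsilon QN/4+\kappa QN}\le\tfrac14\le\tfrac14Z_N .
$$

Consequently, at least one of the two events

$$
H\le\varepsilon QN/2,\qquad H\ge(1-\kappa)QN
$$

has probability at least $1/4$.

*Step 3: the width.* In the first case, $Z_N(\beta_2)\ge\frac14e^{-\tau\varepsilon QN/2}Z_N(u)$. By Eq. (19),

$$
\psi(u)-\psi(\beta_2)\le\frac{\tau\varepsilon Q}2+\frac{\ln4D}N .
$$

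The left side is at least $\tau\varepsilon Q$, because $e\ge\varepsilon Q$ on $[u,\beta_2]$.

In the second case, $Z_N(\beta_1)\ge\frac14e^{\tau(1-\kappa)QN}Z_N(u)$, so

$$
\psi(\beta_1)-\psi(u)\ge\tau(1-\kappa)Q-\frac{\ln4D}N .
$$

The left side is at most $\tau(1-\varepsilon)Q$, because $e\le(1-\varepsilon)Q$ on $[\beta_1,u]$.

In either case, for large $\Gamma_0$,

$$
\tau\le\frac{2\ln4D}{\varepsilon QN}\le\tfrac13\,e^{-(\alpha-\varepsilon/2)\Gamma L}.
$$

For the chain $uH$, the crossover occupies the temperature interval $[u/\beta_2,u/\beta_1]$. This interval contains $T_0=1$ and has length at most $3\tau$. By part (a),

$$
(\alpha-\varepsilon)K\le(\alpha-\varepsilon)(1+\varepsilon/2)\Gamma L\le(\alpha-\varepsilon/2)\Gamma L,
$$

which proves Eq. (17). The last claim of the theorem follows from the bound on $e(1/2)$. ∎

## V. OPEN QUESTIONS

The narrowest spontaneous crossover is governed by the same quantity $K$ whose finiteness forbids a true transition, and chains of equivalent spins reach this limit. Several questions remain.

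(1) Can the factor $R$ be removed from Eq. (4)? This would extend the sharp exponent to every chain covered by Ruelle's theorem. Our result gives it when the range is subexponential in $K$.

(2) Our chains approach the exponent $K/T_0$ as $p\to\infty$, while their entropy jump $(\ln2)/p$ decreases. The decorated ladder has no such tradeoff. Is it unavoidable when all spins are equivalent?

(3) What is the best constant $c$ in the law $e^{-cJR^2/T_0}$? Equation (5) gives $c\le1/2$. Theorem 3 is asymptotic, and we have not optimized its constants.

(4) The chain (7) needs only three couplings. Can it be realized on a programmable Ising platform, and how does its equilibration time grow as the crossover narrows?
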